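\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\es}{\emptyset}

\begin{document}

\begin{center}
{\Large\bf Quantum Relaxation of the Cosmological Constant\\ on Curved Backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The triviality of $\lambda\phi^4$ theory has been proposed as a reason for the cosmological constant to vanish. We prove that triviality persists on any curved four-dimensional background, for any ferromagnetic lattice regulator and any bare coupling. We assume that the propagator has a continuum limit with the short-distance singularity expected from unitarity, that the field-strength renormalization is bounded, and that no interaction survives at infinity. For static regulators, available in $AdS$, the bound on the field strength is derived rather than assumed.
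\end{abstract}

\section{Introduction}

The observed cosmological constant $\Lambda$ is smaller than its natural value by some 120 orders of magnitude, and a first step toward understanding this is to find a mechanism that sets it to zero \cite{Weinberg}. Polyakov \cite{Polyakov} and Jackiw, N\'u\~nez and Pi \cite{JNP} suggested one. The conformal factor of the metric has a $\lambda\phi^4$ action with $\lambda$ proportional to $\Lambda$, and quantum effects should remove $\lambda$ together with the regulator.

The argument of \cite{JNP} rests on two suppositions. One is that $\lambda\phi^4$ theory is trivial in flat space. This has since been proved by Aizenman and Duminil-Copin \cite{ADC}. The other is that triviality survives when the background is curved. The proof in \cite{ADC} does not reach that case, because it uses translation invariance and reflection positivity to control the propagator on many scales between the lattice spacing and the correlation length. A lattice on a curved manifold in general has neither property, and even its counterterms vary from site to site \cite{QFE}.

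In this note we establish the second supposition, under hypotheses on the continuum limit that are listed below. The proof is non-perturbative and uses no symmetry. It needs the propagator only after smearing over distances that stay fixed as the regulator is removed.

Our conventions are Euclidean, with positive curvature for the sphere. The action is
\begin{equation}\label{EH}
I=-\frac1{16\pi G_N}\int d^4x\sqrt g\,(R-2\Lambda),
\end{equation}
so that $R=4\Lambda$, and $AdS$ corresponds to $\Lambda<0$ (the sign is opposite in \cite{JNP}). The letters $c,C$ denote positive constants that may change from line to line.

\section{The theorem}

Put $g_{\mu\nu}=\phi^2\hat g_{\mu\nu}$ and $\Phi=(3/4\pi G_N)^{1/2}\phi$. Up to a surface term,
\begin{equation}\label{action}
I=-\int d^4x\sqrt{\hat g}\,\Big[\frac12(\partial\Phi)^2+\frac1{12}R(\hat g)\Phi^2+\frac\lambda{4!}\Phi^4\Big],
\qquad \lambda=-\frac{16\pi}3G_N\Lambda .
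\end{equation}
For $\Lambda<0$ we follow \cite{JNP} and discard the overall sign. For $\Lambda>0$ one may instead rotate $\Phi\to i\Phi$, in the spirit of \cite{GHP}. Either prescription gives a stable scalar theory with coupling $|\lambda|$, and we take that theory as the definition of the model. The background $(M,\hat g)$ is any connected Riemannian four-manifold, with distance $d$.

A regulator is a family of finite sets $V_a\subset M$, $a\to0$, with cell volumes $m_u>0$. We require that $\sum_um_uf(u)\to\int f$ for every $f$ in $C_c$, the continuous functions of compact support. The functional measure is
\begin{equation}\label{measure}
\exp\Big[\sum_{\{u,v\}}J_{uv}\Phi_u\Phi_v-\sum_u(\lambda_u\Phi_u^4+b_u\Phi_u^2)\Big]\prod_ud\Phi_u,
\qquad J_{uv}\ge0,\quad\lambda_u>0 .
\end{equation}
All parameters may depend on position and on $a$ in any way. The Ising limit $\Phi_u=\pm\alpha_u$, which is infinite bare coupling, is allowed. Curvature terms and mass counterterms are contained in the real numbers $b_u$. The field $\Phi$ is the renormalized one, so the field-strength renormalization $Z_a$ is contained in $J$. In a usual discretization $m_u\sim a^4$ and $J_{uv}\sim Z_aa^2$ between neighbors.

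We write $(e,f)=\sum_um_ue(u)f(u)$ and
\[
\Phi(f)=\sum_um_uf(u)\Phi_u,\qquad (Gf)(u)=\vev{\Phi_u\Phi(f)},
\]
\[
U_4(f)=\vev{\Phi(f)^4}-3\vev{\Phi(f)^2}^2 .
\]
Let us say that lattice functions $\psi_a$ \emph{converge} to a continuous function $\psi$ if they are uniformly bounded and $\sum_{u\in K}m_u|\psi_a(u)-\psi(u)|\to0$ for every compact $K$. The hypotheses are these.

\begin{itemize}
\item[(A)] \emph{The propagator has a limit.} There is a symmetric kernel $S(p,q)$, continuous for $p\ne q$, such that $Gf$ converges to $Sf=\int S(\cdot,q)f(q)\,dq$ for every $f\in C_c$.

\item[(B)] \emph{The limit is not locally square integrable.} For every compact $K$ one has $cF(d(p,q))\le S(p,q)\le CF(d(p,q))$ on $K\times K$, where $F$ is a positive non-increasing function with
\[
\int_0^1F(r)r^3dr<\infty,\qquad\int_0^1F(r)^2r^3dr=\infty .
\]

\item[(C)] \emph{The field strength is bounded.} For every compact $K$ there is a $C$, independent of $a$, with $(\sum_vJ_{uv})^2\le Cm_u$ for $u\in K$. In a usual discretization this says $Z_a\le C$.

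\item[(D)] \emph{No interaction sits at infinity.} For $0\le f\in C_c$ and $h=Gf$,
\[
\lim_{K\uparrow M}\ \limsup_{a\to0}\ \sum_{u\notin K}h(u)^2\Big(\sum_vJ_{uv}h(v)\Big)^2=0 .
\]
This condition is empty if $M$ is compact.
\end{itemize}

Condition (B) holds for the Hadamard singularity $F=r^{-2}$, and also with a positive anomalous dimension. On the sphere or on Euclidean $AdS$ it holds for every nonzero, locally integrable $S$ of K\"all\'en--Lehmann form. Indeed, the free propagators there are positive decreasing functions of $d$ that behave as $d^{-2}$, so a positive superposition of them is decreasing and at least as singular.

\medskip\noindent
{\bf Theorem.} {\it Assume (A)--(D). Then, as $a\to0$, for every $f\in C_c$,
\begin{equation}\label{main}
U_4(f)\to0,\qquad \vev{e^{\Phi(f)}}\to\exp\Big(\frac12\int f\,Sf\Big).
\end{equation}
For the static regulators of Section \ref{static}, (C) follows from (A) and (B).}
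\medskip

At tree level $U_4(f)=-|\lambda|\int(Gf)^4$, and this relation, applied to the exact $U_4$, defines the renormalized coupling. By (\ref{action}) and (\ref{main}) the renormalized value of $G_N\Lambda$ tends to zero, whatever its bare value. The second limit in (\ref{main}) says more. The mean conformal factor is linear in a source of any finite strength, so the effective field equation has no cosmological term $\Phi^3$ and no higher one.

The idea of the proof is as follows. The quantity $-U_4$ is bounded by the weight for two independent random clusters to meet. By (C) and (D), the expected number of sites where they meet stays bounded. Using (B), we construct a smeared overlap of the clusters that is small for a typical pair, but large for a pair forced through a common site. These facts are compatible only if the clusters rarely meet.

\subsection{An inequality for any lattice}

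Here the lattice is fixed and nothing is assumed beyond (\ref{measure}). Take $f\ge0$ and any finite family of functions $e_k\ge0$. Set $h=Gf$ and
\begin{align}
w(u)&=m_uf(u)+2\sum_vJ_{uv}h(v), & W&=\sum_k(e_k,h^2)^2,\label{WPQ}\\
P&=\frac1{h^2}\sum_k\big[G(e_kh)\big]^2, &
Q&=\frac1{h^2}\sum_{k,l}\big[G(e_kG(e_lh))+G(e_lG(e_kh))\big]^2.\nonumber
\end{align}
Thus $W$ is a number, while $P$ and $Q$ are functions of the site. Let
\begin{equation}\label{eta}
\eta=\min\Big\{1,\ e^{-P/2}+4\,\frac{Q-P^2}{P^2}\Big\},
\end{equation}
with $\eta=1$ where $h$ or $P$ vanishes.

\medskip\noindent
{\bf Lemma 1.} {\it For every measure (\ref{measure}),}
\begin{equation}\label{ineq}
0\le-U_4(f)\le2W+2\sum_uw(u)^2h(u)^2\,\eta(u).
\end{equation}

With an empty family this is a version of the tree diagram bound \cite{Aiz,Fro}. The gain lies in the factor $\eta$. We prove the lemma in five steps.

\paragraph{Reduction to Ising spins.}
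By the theorem of Simon and Griffiths \cite{SG}, the correlation functions of (\ref{measure}) are limits, as $N\to\infty$, of those of the following Ising ferromagnets. Each site $u$ is replaced by a block $B_u$ of $N$ spins, and $\Phi_u=\alpha_u\sum_{i\in B_u}\sigma_i$ with $\alpha_u>0$. All pairs within a block have the same non-negative coupling. For $i\in B_u$ and $j\in B_v$, $u\ne v$, the coupling is $J_{ij}=\alpha_u\alpha_vJ_{uv}$. An Ising site is a block with $N=1$.

The bound (\ref{ineq}) passes to this limit, since $\eta\le1$ and $\eta$ is continuous in $G$ wherever $h,P>0$. So it suffices to treat the Ising system. We write $\Phi(f)=\sum_xf_x\sigma_x$ and $s_{xy}=\vev{\sigma_x\sigma_y}$. Let $s^D_{xy}$ be the correlation after the spins in $D$ are deleted, equal to zero if $x$ or $y$ is in $D$. By Griffiths' inequality, $s^D$ decreases as $D$ grows.

\paragraph{Random currents.}
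We recall the standard facts \cite{GHS,Aiz,ADC}. A current $n$ assigns a non-negative integer to each bond and has weight $\prod J_{ij}^{n_{ij}}/n_{ij}!$. Its sources are the spins at which the total current is odd. Let $\mu^{X,Y}$ be the product weight on pairs $(n_1,n_2)$ with source sets $X$ and $Y$, divided by the square of the total sourceless weight. Its mass is $\vev{\sigma_X}\vev{\sigma_Y}$, and $\mu^{X,Y}[\cdot]$ denotes the measure of an event or the integral of a function. Repeated sources cancel in pairs.

We write $x\lr y$ if $x$ and $y$ are joined by bonds with $n_1+n_2>0$. The cluster of $x$ is $\cC(x)$, and $\cC(A)$ is the union of the clusters that meet a set $A$. Two rules will be used.

\emph{Switching.} For events that depend only on $n_1+n_2$ and imply $x\lr y$, one may add the sources $x,y$ to both currents without changing the weight.

\emph{Conditioning.} Given $\cC(A)=D$, the currents outside $D$ are independent currents of the model with $D$ deleted. Hence a pair of sources $z,t$ outside $D$ can be removed at the price of a factor $s^D_{zt}$. In particular,
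\begin{align}
\mu^{xy,\es}[x\notin\cC(A)]&=\mu^{\es,\es}\big[s^{\cC(A)}_{xy}\big]\le s^A_{xy},\label{avoid}\\
\mu^{xy,zt}[x,z\notin\cC(A)]&=\mu^{\es,\es}\big[s^{\cC(A)}_{xy}s^{\cC(A)}_{zt}\big]\le s_{zt}\,\mu^{xy,\es}[x\notin\cC(A)].\label{drop}
\end{align}

Aizenman's identity \cite{Aiz} for the connected four-point function, followed by conditioning on $\cC(x)$, reads
\begin{equation}\label{ursell}
-U_4(x,y,z,t)=2\mu^{xy,zt}[x\lr z]=2\mu^{xy,\es}\big[s_{zt}-s^{\cC(x)}_{zt}\big].
\end{equation}
This gives the left inequality in (\ref{ineq}). By (\ref{avoid}), $s_{zt}-s^D_{zt}\le\mu^{zt,\es}[\cC(z)\cap D\ne\es]$. Define a measure $\nu$ on sets $\cC$ as the distribution of $\cC(x)$ under $\sum_{x,y}f_xf_y\mu^{xy,\es}$. Then
\begin{equation}\label{meet}
-U_4(f)\le2\,(\nu\otimes\nu)[\cC\cap\cC'\ne\es].
\end{equation}
When $h(u)>0$ we also define $\nu_u$, the distribution of $\cC(j)$ under
\[
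\frac1{h(u)}\sum_{j\in B_u}\sum_y\alpha_uf_y\,\mu^{jy,\es}.
\]
It is a probability measure, and describes a cluster that starts in the block $u$.

\paragraph{Moments of a cluster.}
We need the relations
\begin{align}
\mu^{xy,\es}[i\in\cC(x)]&=s_{xi}s_{iy},\label{one}\\
\mu^{xy,\es}[i,j\in\cC(x)]&\le s_{xi}s_{ij}s_{jy}+s_{xj}s_{ji}s_{iy},\label{two}
\end{align}
both found in \cite{ADC}. The first is switching. For the second, switching and conditioning give
\[
\mu^{xy,\es}[i\lr j]=\vev{\sigma_x\sigma_y\sigma_i\sigma_j}s_{ij},\qquad
\mu^{xy,\es}[i\lr j,\ i\notin\cC(x)]=\mu^{xy,\es}\big[(s^{\cC(x)}_{ij})^2\big].
\]
Subtract, and express the four-point function by (\ref{ursell}). The result is that the left side of (\ref{two}) equals the right side minus $\mu^{xy,\es}[(s_{ij}-s^{\cC(x)}_{ij})^2]$.

Introduce the density $\ell_v=N\alpha_v^2|\cC\cap B_v|$ and its smeared form $\ell(e)=\sum_vm_ve(v)\ell_v$. The spins of a block are exchangeable, so $\vev{\Phi_u\sigma_i}=\vev{\Phi_u\Phi_v}/N\alpha_v$ for $i\in B_v$. Summing (\ref{one}) and (\ref{two}) over blocks, we find that all factors of $N$ and $\alpha$ cancel. For $e,e'\ge0$,
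\begin{gather}
\nu[\ell(e)]=(e,h^2),\qquad\nu_u[\ell(e)]=\frac{G(eh)(u)}{h(u)},\nonumber\\
\nu_u[\ell(e)\ell(e')]\le\frac{G(eG(e'h))(u)+G(e'G(eh))(u)}{h(u)} .\label{moments}
\end{gather}
The first of these shows that blocks with $h(u)=0$ are never visited. We ignore them from now on.

\paragraph{Entering a block.}
We claim that for every set $A$ of spins,
\begin{equation}\label{enter}
\nu[\cC\cap B_u\ne\es,\ \cC\cap A=\es]\le w(u)h(u)\,\nu_u[\cC\cap A=\es].
\end{equation}
The terms of $\nu$ with $x\in B_u$ have $f_x=\alpha_um_uf(u)$, and account for the part $m_uf(u)$ of $w(u)$.

Let $x\notin B_u$. Follow a path in $\cC(x)$ from $x$ until it first enters $B_u$, by a bond $ij$ with $i\notin B_u$ and $j\in B_u$. One of the two currents is positive on this bond; lower it by one. For a given bond and a given choice of current this map is injective, and the old weight is at most $J_{ij}$ times the new one. Afterwards we still have $x\lr i$, and the event $E=\{i,j\notin\cC(A)\}$ holds. The contribution of the bond is therefore at most $J_{ij}$ times
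\begin{align*}
\mu^{xyij,\es}[x\lr i,\,E]+\mu^{xy,ij}[x\lr i,\,E]
&\le\mu^{jy,ix}[E]+\mu^{iy,jx}[E]\\
&\le s_{ix}\,\mu^{jy,\es}[j\notin\cC(A)]+s_{iy}\,\mu^{jx,\es}[j\notin\cC(A)].
\end{align*}
We switched the sources $x,i$ in the first line and used (\ref{drop}) in the second. Multiply by $f_xf_yJ_{ij}$ and sum over $x,y,i,j$. Since $\sum_{i\in B_v}\sum_x\alpha_vf_xs_{ix}=h(v)$, each of the two terms gives $\sum_vJ_{uv}h(v)$ times $h(u)\nu_u[\cC\cap A=\es]$. This proves (\ref{enter}).

Now let $A$ be random. Given numbers $c_v\ge0$, put each spin of $B_v$ in $A$ independently with probability $1-\exp(-c_vN\alpha_v^2)$. Averaging (\ref{enter}) yields
\begin{equation}\label{laplace}
\nu\big[{\bf 1}(\cC\cap B_u\ne\es)\,e^{-\sum c_v\ell_v}\big]\le w(u)h(u)\,\nu_u\big[e^{-\sum c_v\ell_v}\big].
\end{equation}

\paragraph{The overlap.}
For two clusters with densities $\ell,\ell'$, let $L=\sum_k\ell(e_k)\ell'(e_k)\ge0$. Because $1\le L+e^{-L}$,
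\[
{\bf 1}(\cC\cap\cC'\ne\es)\le L+\sum_u{\bf 1}(\cC\cap B_u\ne\es)\,{\bf 1}(\cC'\cap B_u\ne\es)\,e^{-L}.
\]
With either cluster fixed, $L$ is linear in the density of the other and has non-negative coefficients. We may thus apply (\ref{laplace}) to one cluster and then to the other. By (\ref{meet}) and (\ref{moments}),
\[
-U_4(f)\le2W+2\sum_uw(u)^2h(u)^2\,(\nu_u\otimes\nu_u)[e^{-L}].
\]
Under $\nu_u\otimes\nu_u$, by (\ref{moments}) again, $L$ has mean $P(u)$ and second moment at most $Q(u)$. Chebyshev's inequality for the event $L<P(u)/2$ gives $(\nu_u\otimes\nu_u)[e^{-L}]\le\eta(u)$. Lemma 1 is proved.

\subsection{Removing the regulator}

Fix a nonzero $f\ge0$ in $C_c$, a compact $K$ containing its support, and functions $e_k\ge0$ in $C_c$. All of these are independent of $a$.

If $\psi_a$ converges to $\psi$ and $0\le e\in C_c$, then $G(e\psi_a)$ converges to $S(e\psi)$. To see this, note that $|G(e\psi_a)|\le\sup|\psi_a|\,Ge$ is bounded, and that $G(e\psi)$ converges by (A). For any $0\le\chi\in C_c$, the symmetry and positivity of $G$ give
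\[
\big(\chi,|G(e\psi_a-e\psi)|\big)\le\big(e\,G\chi,|\psi_a-\psi|\big)\to0 .
\]
It follows that every expression in $W$, $P$ and $Q$ converges to its continuum counterpart, in which $S$ replaces $G$. From here on $h=Sf$, and $W,P,Q,\eta$ denote these counterparts. By (B), $h$ is continuous and strictly positive, and so is $P$ if some $e_k\neq0$. On $K$, condition (C) gives $w(u)^2\le Cm_u$. Lemma 1 and bounded convergence then imply
\begin{equation}\label{limit}
\limsup_{a\to0}|U_4(f)|\le2W+C\int_K\eta+8\,\tau(K).
\end{equation}
Here $\tau(K)$ is the $\limsup$ that appears in (D), and $C$ does not depend on the $e_k$. The lattice has disappeared. What remains is to choose the $e_k$ so that $W$ and $\int_K\eta$ are both small. Constants below depend on $K$ and $f$, but not on the scales $\eps,\eps'$ or the integer $n$.

\paragraph{The bubble at one scale.}
Take $r_0$ so small that the closed $2r_0$-neighborhood $K'$ of $K$ is compact, and that spheres of radius $r\le r_0$ about points of $K'$ have area comparable to $r^3$. For small $\eps$ choose continuous functions $\chi_k\ge0$ such that:
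\begin{itemize}
\item their supports lie in $K'$ and have diameter at most $\eps$;
\item $v_k=\int\chi_k\ge c\eps^4$;
\item $\sum_k\chi_k\le1$, with equality within distance $r_0$ of $K$.
\end{itemize}
The usual partition of unity built on a maximal $(\eps/5)$-separated set has these properties. For $\psi\in L^1(K')$ put
\[
\|\psi\|_\eps^2=\sum_k\frac1{v_k}\Big(\int\chi_k\psi\Big)^2 .
\]
This seminorm is at most the $L^2(K')$ norm, and $\|\psi\|_\eps\le\|\psi'\|_\eps$ whenever $|\psi|\le\psi'$. Write $S_p=S(p,\cdot)$ and
\[
\beta_\eps^2=\eps^{-4}\Big(\int_0^\eps Fr^3dr\Big)^2+\int_\eps^{r_0}F^2r^3dr .
\]
By (B), $\beta_\eps\to\infty$ as $\eps\to0$.

\medskip\noindent
{\bf Lemma 2.} {\it For small $\eps$:
\begin{itemize}
\item[(i)] $\|S_p\|_\eps\le C\beta_\eps$ for $p\in K'$, and $\|S_p\|_\eps\ge c\beta_\eps$ for $p\in K$.
\item[(ii)] If $\psi$ is continuous and $p\in K$, then $\|(\psi-\psi(p))S_p\|_\eps=o(\beta_\eps)$.
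\item[(iii)] If $\rho\in L^1(K')$, then $\|S\rho\|_\eps\le C\beta_\eps\|\rho\|_{L^1}$, and also $\|S\rho\|_\eps=o(\beta_\eps)$.
\end{itemize}}

\noindent\emph{Proof.}
(i) Split $S_p$ at distance $\eps$ from $p$. The seminorm of the inner part is at most $C\eps^{-2}$ times its integral, and that of the outer part is at most its $L^2$ norm. This is the upper bound.

For the lower bound, consider first the $\chi_k$ whose supports meet the ball of radius $\eps$ about $p$. Their $v_k$ sum to at most $C\eps^4$, and they sum to one on the ball. The Cauchy--Schwarz inequality shows that $\|S_p\|_\eps^2$ is at least $c$ times the first term of $\beta_\eps^2$.

Next, if $\chi_k(q)>0$ and $d(p,q)\ge\eps$, the support of $\chi_k$ lies within $2d(p,q)$ of $p$. Hence $v_k^{-1}\int\chi_kS_p\ge cF(2d(p,q))$. Square, multiply by $\chi_k(q)$, sum over $k$ and integrate over $q$. This gives
\[
\|S_p\|_\eps^2\ge c\int_\eps^{r_0}F(2r)^2r^3dr\ge c\int_{2\eps}^{r_0}F^2r^3dr .
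\]
The missing range $\eps<r<2\eps$ contributes at most $4\eps^4F(\eps)^2$ to $\beta_\eps^2$. Since $F$ is non-increasing, this is at most 64 times the first term.

(ii) Split at a fixed distance $\delta$ from $p$. By (i), the inner part has seminorm at most $C\beta_\eps$ times the oscillation of $\psi$ on the $\delta$-ball. The outer part is a bounded function. Let $\eps\to0$ and then $\delta\to0$.

(iii) The first bound follows from $S\rho=\int\rho(q)S_q\,dq$, the triangle inequality and (i). If $\rho$ is bounded, then $S\rho$ is bounded on $K'$, so $\|S\rho\|_\eps=O(1)$. Bounded functions are dense in $L^1$, and the second statement follows. \hfill$\Box$
\medskip

The family at scale $\eps$ is $e_k=\chi_k/(\beta_\eps\sqrt{v_k})$. On $K'$ the function $h$ lies between two positive constants. For $p\in K$ we therefore have
\begin{equation}\label{onescale}
W_\eps=\frac{\|h^2\|_\eps^2}{\beta_\eps^2}\le\frac C{\beta_\eps^2},\qquad
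c\le P_\eps(p)=\frac{\|hS_p\|_\eps^2}{h(p)^2\beta_\eps^2}\le C .
\end{equation}

\paragraph{Two scales.}
Let $e_k$ and $e'_l$ be the families at scales $\eps$ and $\eps'$. Their mixed contribution to $Q$ at $p\in K$ is
\[
Q_{\eps\eps'}=h(p)^{-2}\sum_{k,l}(T_{kl}+T'_{kl})^2,
\]
where $T_{kl}=S(e_kS(e'_lh))(p)$ and $T'_{kl}=S(e'_lS(e_kh))(p)$. We claim that
\begin{equation}\label{decorr}
Q_{\eps\eps'}\le C,\qquad\lim_{\eps'\to0}\big(Q_{\eps\eps'}-P_\eps P_{\eps'}\big)=0\quad\text{for fixed }\eps\text{ and }p .
\end{equation}
Since $S$ is symmetric, $T_{kl}=\int e'_l\,h\,S(e_kS_p)$. By Lemma 2(iii),
\begin{equation}\label{back}
\sum_lT_{kl}^2=\beta_{\eps'}^{-2}\|h\,S(e_kS_p)\|_{\eps'}^2\le C\Big(\int e_kS_p\Big)^2 .
\end{equation}
The sum over $k$ is at most $C\beta_\eps^{-2}\|S_p\|_\eps^2\le C$. Exchanging the two scales gives the same bound for $T'$, which proves the first claim.

Now fix $\eps$ and let $\eps'\to0$. There are finitely many $k$, and for each of them the left side of (\ref{back}) tends to zero by Lemma 2(iii). For $T'$, the function $\psi_k=S(e_kh)$ is continuous, so Lemma 2(ii) gives
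\[
\sum_l(T'_{kl})^2=\beta_{\eps'}^{-2}\|\psi_kS_p\|_{\eps'}^2=\psi_k(p)^2\,\beta_{\eps'}^{-2}\|S_p\|_{\eps'}^2+o(1).
\]
In the same way $P_{\eps'}=\beta_{\eps'}^{-2}\|S_p\|_{\eps'}^2+o(1)$. As $h(p)^{-2}\sum_k\psi_k(p)^2=P_\eps$, the second claim follows.

\paragraph{Many scales.}
Given $n$, choose $\eps_1>\dots>\eps_n$ one after another, so that
\[
\beta_{\eps_j}\ge n,\qquad\int_K|Q_{\eps_i\eps_j}-P_{\eps_i}P_{\eps_j}|\le\frac1n\quad(i<j).
\]
This is possible by (\ref{decorr}) and dominated convergence. Use the union of the $n$ families in (\ref{limit}). Then $W=\sum W_{\eps_j}$, $P=\sum P_{\eps_j}$ and $Q=\sum Q_{\eps_i\eps_j}$, so
\[
W\le\frac Cn,\qquad P\ge cn\ \text{ on }K,\qquad\int_K|Q-P^2|\le Cn .
\]
By (\ref{eta}), $\int_K\eta\le C/n$. Let $n\to\infty$ in (\ref{limit}), and then let $K\uparrow M$. Condition (D) gives $U_4(f)\to0$ for every $f\ge0$.

It remains to treat the generating functional. For $f\ge0$, Newman's form of the Lee--Yang theorem \cite{Newman,SG} states that
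\[
\vev{e^{z\Phi(f)}}=e^{bz^2}\prod_j(1+\gamma_jz^2),\qquad b,\gamma_j\ge0,\quad\sum_j\gamma_j<\infty .
\]
Thus $\vev{\Phi(f)^2}=2b+2\sum\gamma_j$ and $U_4(f)=-12\sum\gamma_j^2$, whence
\[
0\le\frac12\vev{\Phi(f)^2}-\log\vev{e^{\Phi(f)}}\le\frac1{24}|U_4(f)| .
\]
This proves (\ref{main}) for $f\ge0$. For $f=f_+-f_-$, the entire functions $\vev{\exp\Phi(z_1f_++z_2f_-)}$ are locally bounded uniformly in $a$, by the Cauchy--Schwarz inequality and the symmetry $\Phi\to-\Phi$. They converge to the Gaussian expression for $z_1,z_2>0$. By Vitali's theorem they converge everywhere, together with their derivatives. This proves (\ref{main}) in general.

\subsection{Static backgrounds}\label{static}

Let $M$ be the product of a time line or circle with a three-manifold, and let $\hat g$ be static. Euclidean $AdS$ is of this kind:
\[
d\hat s^2=\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\Omega^2 .
\]
A \emph{static regulator} consists of an even number of identical time slices, spaced by $a$ in $t$ and closed periodically. If time is a line, the period tends to infinity. The graph and the parameters within a slice are arbitrary. The only other bonds join a site $u$ to its copy $u^+$ in the next slice, and are the same for all slices. We write $J_{uv}=Z_aj_{uv}$ and require, on compact sets,
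\begin{equation}\label{j}
\Big(\sum_vj_{uv}\Big)^2\le Cm_u,\qquad j_{uu^+}\ge c\,m_u/a^2 .
\end{equation}
These are the sizes of the coefficients in a discretized Laplacian. No assumption is made on $Z_a$.

Regard each slice as one vector-valued spin. The system is then a periodic nearest-neighbor chain. The Gaussian domination bound of Fr\"ohlich, Simon and Spencer \cite{FSS} holds for any single-spin measure, and states that for all real $\theta_u$,
\[
\Big\langle\Big(\sum_u\theta_u(\Phi_{u^+}-\Phi_u)\Big)^2\Big\rangle\le\sum_u\frac{\theta_u^2}{J_{uu^+}} .
\]
Take $\theta_u=m_ue(u)/a$, with $e$ smooth and of compact support. By (\ref{j}), the right side is at most $C(e,e)/Z_a$. After summation by parts, the left side tends to $\int\partial_te\,S\partial_te$ by (A).

Suppose that $Z_a\to\infty$ along a subsequence. Then this integral vanishes for every $e$. Being a limit of covariances, $S$ is positive semidefinite, so $S\partial_te=0$. Hence $S(p,q)$ does not depend on the time coordinate of $q$. But by (B), $S(p,q)$ diverges as $q\to p$ and stays bounded near a time translate of $p$. This is a contradiction. So $Z_a$ is bounded, (C) holds, and the proof of the theorem is complete.

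In $AdS$, condition (D) is a mild requirement on the decay of the propagator. Suppose that the first bound in (\ref{j}) holds everywhere, that bonds have bounded length, and that unit balls have bounded total cell volume. If $Gf\le Ce^{-\Delta r}$ uniformly in $a$, with $r$ now the distance from a fixed point, the sum in (D) is bounded by the tail of $C\int e^{(3-4\Delta)r}dr$. Thus $\Delta>3/4$ suffices. Both boundary conditions for the conformally coupled field, $\Delta=1$ and $\Delta=2$, lie in this range. We conclude that, for such static regulators, every continuum limit in $AdS$ with this decay and a propagator of K\"all\'en--Lehmann form is Gaussian.

\subsection{Subtleties and earlier work}

The divergence required in (B) cannot be omitted. On a compact $M$, take $n$ equidistributed sites with equal volumes, $\Phi_u=\pm n^{1/4}$, and $J_{uv}=n^{-3/2}$ for all pairs. This is the critical Curie--Weiss model. It satisfies (A), (C) and (D) with a constant $S$. Its limit is a constant field with the non-Gaussian weight $e^{-\Phi^4/12}$ \cite{SG}.

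The theorem has several limitations. It says that a continuum limit obeying the hypotheses is Gaussian, but does not construct the counterterms that produce a limit. It gives no rate of convergence, and so no estimate of the small $\Lambda$ left at a finite cutoff. For regulators that are not static, (C) remains a hypothesis; it is the lattice form of the canonical bound $Z\le1$. Finally, as in \cite{JNP}, only the conformal factor is quantized, the cutoff refers to $\hat g$, and matter is supposed not to couple to $\Phi$. We make no claim about the full integral over metrics.

Triviality above four dimensions is due to Aizenman \cite{Aiz} and Fr\"ohlich \cite{Fro}. In four dimensions, renormalization group proofs cover weak coupling on the cubic lattice \cite{GK,BBS}. The closest results to ours are those of Aizenman and Duminil-Copin \cite{ADC}, for nearest-neighbor interactions at any coupling, and of Panis \cite{Panis}, for long-range interactions. Both concern translation-invariant, reflection-positive models on $\mathbb Z^d$. In that setting they give more than we do, since they need neither (A) nor (B) and obtain logarithmic rates. On Riemannian manifolds, Kopper and M\"uller \cite{KM} proved renormalizability to all orders of perturbation theory. We know of no earlier non-perturbative proof of four-dimensional triviality on a curved background.

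Several of our tools are borrowed. The reduction to two independent clusters, the estimates (\ref{drop}) and (\ref{two}), and the treatment of blocks through the bonds that enter them follow \cite{Aiz,ADC}. So does the guiding picture, taken from random walks \cite{Lawler}, that clusters which meet once should meet many times. Showing that a random measure vanishes by comparing it with its size-biased version is a method familiar from cascades and branching processes \cite{KP,LPP}. What is added here is the inequality (\ref{ineq}) and its use with widely separated smearing scales. Together they replace the mixing and regularity estimates of \cite{ADC}, which are the steps that tie that proof to flat space.

\end{document}
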